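\documentclass[12pt,reqno]{amsart}
\usepackage{latexsym,amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}

\title[Metrics With Quadratic Area Growth]{The Optimal Gradient Estimate For Conformal Metrics With Quadratic Area Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if every ball of radius $r$ of a metric $g=e^{2u}(dx^2+dy^2)$ on the unit disk has area at most $\Lambda\pi r^2$, then $\|u\|_{BMO}\leq C\Lambda$. No assumption on the curvature is needed, and an analogous result holds in every dimension. We deduce that
$\|\nabla u\|_{L^{2,\infty}(D_{1/2})}\leq C(\Lambda+\sqrt{\Lambda\kappa})$,
where $\kappa$ is the smaller of the total positive and the total negative curvature. Up to the absolute constant $C$, this is optimal for all $\Lambda>1$ and $\kappa\geq0$.
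\end{abstract}

\maketitle

\section{Introduction}

Write $D_r(z)$ for the Euclidean disk of radius $r$ about $z$, and put $D_r=D_r(0)$, $D=D_1$. For a metric $g$, let $B^g_r(z)$ be its intrinsic balls, $\mu(\cdot,g)$ its area and $K$ its Gauss curvature. The main result of Li, Sun and Tang in \cite{LST} reads as follows.

\begin{thm}[Li--Sun--Tang]\label{old}
Suppose that the smooth metric $g=e^{2u}g_{euc}$ on $D$ satisfies
\begin{equation}\label{area}
\mu(B_r^g(z),g)\leq\Lambda\pi r^2\qquad\text{for all }z\in D_{\frac34},\ r>0.
\end{equation}
If $\int_D|K|d\mu_g$ is at most a certain $\epsilon_0(\Lambda)>0$, then for $p\in(1,2)$
$$
\|\nabla u\|_{L^{2,\infty}(D_\frac12)}\leq C(\Lambda),\qquad
\|u\|_{W^{1,p}(D_\frac12)}\leq C(\Lambda,p)\big(1+|\log\mu(D_\frac12,g)|\big).
$$
\end{thm}

The equation $-\Delta u=Ke^{2u}$ determines $u$ from the curvature measure only up to a harmonic function, and \eqref{area} serves to control that function. An extrinsic version, for conformal immersions, had been found by Li, Wei and Zhou \cite{LWZ}. The strongest result in this direction that we know of is due to Y.~Li and R.~Sun \cite[Theorem 3.4]{LS}. They allow the curvature $\K=-\Delta u$ to be a signed Radon measure of any finite mass, and under the area bound they show that
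$$
\|\nabla u\|_{L^p(D_\frac12)}\leq C\big(\Lambda,|\K|(D),p\big),\qquad p<2 .
$$
The proofs in \cite{LST,LS} go by contradiction and blowup. They use a bound on the total absolute curvature, and they do not say how the constants depend on the data.

In this paper we find that dependence. The starting point is that the area bound controls $u$ by itself, whatever the curvature is. This holds in every dimension $n\geq2$. We keep the notation $D_r(x)$ for Euclidean balls of $\R^n$ and put $\omega_n=|D|$. We write $u_U$ for the mean value of $u$ on $U$, and
$$
\|u\|_{BMO(\Omega)}=\sup_U\frac1{|U|}\int_U|u-u_U|dx,
$$
where $U$ runs over all Euclidean balls contained in $\Omega$. We always assume $\Lambda\geq1$, which is automatic for a continuous metric. The class of \emph{admissible} functions is defined in Section 2. It contains all continuous functions and, for $n=2$, all functions whose Laplacian is a signed Radon measure.

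\begin{thm}\label{main1}
Let $u$ be admissible on a domain $\Omega\subset\R^n$, and suppose that $g=e^{2u}g_{euc}$ satisfies
\begin{equation}\label{volume}
\mu(B^g_r(x),g)\leq\Lambda\omega_nr^n\qquad\text{for all }r>0
\end{equation}
at every $x\in\Omega$. Then for every Euclidean ball $U\subset\Omega$,
$$
\frac1{|U|}\int_U\exp\Big(\frac{c\,|u-u_U|}{\Lambda^{1/(n-1)}}\Big)dx\leq C,
$$
where $c,C>0$ depend only on $n$. In particular, $\|u\|_{BMO(\Omega)}\leq C\Lambda^{\frac1{n-1}}$.
\end{thm}

The power of $\Lambda$ cannot be lowered. The theorem is related to Reimann's result \cite{Reimann} that the logarithm of a quasiconformal Jacobian is in BMO, and to the strong $A_\infty$ weights of David and Semmes \cite{DS}. In those settings the measure $e^{nu}dx$ is doubling. Condition \eqref{volume} gives no doubling constant, as round metrics concentrating at a point show. Bonk, Koskela and Rohde \cite{BKR} study \eqref{volume} together with a Harnack inequality for $e^u$, which we do not assume. For $n=2$ and the borderline value $\Lambda=1$, Lytchak and Stadler \cite{LyS} recently proved, on metric surfaces with no a priori smoothness, that the area bound makes $u$ superharmonic.

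Our improvement of Theorem \ref{old} and of \cite[Theorem 3.4]{LS} is the following. For a smooth metric, $\K^\pm=K^\pm d\mu_g$.

\begin{thm}\label{main2}
Let $g=e^{2u}g_{euc}$ on $D$, where $u$ is smooth or, more generally, $u\in L^1_{loc}(D)$ and $\K=-\Delta u$ is a signed Radon measure. Assume \eqref{area} and put
$$
\kappa=\min\big\{\K^+(D_\frac34),\ \K^-(D_\frac34)\big\}.
$$
Then, with an absolute constant $C$,
\begin{equation}\label{gradient}
\|\nabla u\|_{L^{2,\infty}(D_\frac12)}\leq C\big(\Lambda+\sqrt{\Lambda\kappa}\big),
\qquad |\K|(D_\frac12)\leq2\kappa+C\Lambda .
\end{equation}
\end{thm}

So it suffices to bound either one of the two parts of the curvature, and the gradient grows only like the square root of that bound. If $K$ does not change sign, both quantities in \eqref{gradient} are at most $C\Lambda$. This covers smooth metrics with $\Lambda=1$, for which $K\geq0$ on $D_{\frac34}$. For all other values of the parameters, the gradient estimate is also sharp up to the value of $C$.

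\begin{thm}\label{main3}
There is an absolute constant $c>0$ with the following property. For every $\Lambda>1$ and $\kappa\geq0$, some smooth metric $g=e^{2u}g_{euc}$ on $D$ satisfies the area bound in \eqref{area} at all $z\in D$, and
$$
\int_D|K|d\mu_g\leq\kappa,\qquad
\|\nabla u\|_{L^{2,\infty}(D_\frac12)}\geq c\big(\Lambda+\sqrt{\Lambda\kappa}\big).
$$
\end{thm}

The second inequality of Theorem \ref{old} behaves differently, because a long thin finger can carry most of the area. It does require a threshold. The threshold is $2\pi$, it concerns only $K^+$, and below it the area bound is needed at one point only.

\begin{thm}\label{main4}
Let $g=e^{2u}g_{euc}$ be smooth on $D$. Suppose that $\mu(B_r^g(0),g)\leq\Lambda\pi r^2$ for all $r>0$, and that
$$
\beta=\frac1{2\pi}\int_DK^+d\mu_g<1 .
$$
Put $A=\Lambda+\log\frac1{1-\beta}$. Then for $p\in[1,2)$,
\begin{align}
\|\nabla u\|_{L^{2,\infty}(D_\frac12)}+\int_{D_\frac12}|K|d\mu_g&\leq CA,\label{one.a}\\
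\big\|u-\tfrac12\log\mu(D_\frac12,g)\big\|_{W^{1,p}(D_\frac12)}&\leq C(p)A.\label{one.b}
\end{align}
In both inequalities the order $\log\frac1{1-\beta}$ as $\beta\to1$ is optimal.
\end{thm}

Section 2 collects the tools. Theorem \ref{main1} is proved in Section 3, where the main step is the estimate of the set on which $u$ is very negative (Lemma \ref{lower}). Section 4 contains the gradient estimates and Section 5 the examples. Section 6 gives applications to conformal immersions, to the Poisson equation on a closed surface, and to $Q$-curvature.

\section{Preliminary}

The letters $c,C$ denote positive constants that depend only on $n$, unless stated otherwise. We put $\|f\|_{L^{q,\infty}}=\sup_{t>0}t\,|\{|f|>t\}|^{1/q}$. We write $m=dx/\omega_n$, so that $m(D)=1$.

A Borel function $u:\Omega\to[-\infty,+\infty]$ is \emph{admissible} if it is finite almost everywhere and
$$
w=e^u
$$
is locally integrable on $\Omega\setminus S$, for some set $S$ with no accumulation point in $\Omega$. If $n=2$ and $\K=-\Delta u$ is a signed Radon measure, then every Borel representative of $u$ is admissible. Indeed, by the Brezis--Merle inequality (\cite{BM}; see \cite[Section 2]{CL} for measures), $e^u$ is integrable near every point $z$ with $\K^+(\{z\})<2\pi$.

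For admissible $u$ we set
$$
\mu(E,g)=\int_Ew^ndx,\qquad d_g(x,y)=\inf_\gamma\int_\gamma w\,ds,\qquad B^g_r(x)=\{y:d_g(x,y)<r\},
$$
where $\gamma$ runs over the polygonal paths from $x$ to $y$ in $\Omega$. For continuous $u$ this is the usual distance. In general $d_g$ is symmetric and satisfies the triangle inequality, but it may be $0$ or $\infty$ at distinct points. The length of a polygon is a Borel function of its vertices, so balls are analytic sets and hence Lebesgue measurable.

Allowing more curves can only enlarge the balls. Thus \eqref{volume} for piecewise smooth curves, as in \cite{LS}, implies \eqref{volume} in our sense. For the same reason, \eqref{volume} is inherited by the restriction of $g$ to a subdomain. It is also preserved when a constant is added to $u$, and under similarities of $\R^n$.

\begin{lem}\label{balls}
Let $u$ be admissible on $D\subset\R^n$.
\begin{itemize}
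\item[{\rm(a)}] For all $x\in D$ and $s>0$, the balls $B_s=B^g_s(x)$ satisfy
$$
s\,\min\{m(B_s),\,1-m(B_{2s})\}^{\frac{n-1}n}\leq C\int_{B_{2s}\setminus B_s}w\,dm .
$$
\item[{\rm(b)}] For almost every $x\in D$,
$$
\liminf_{s\to0}s^{-n}m(B_s^g(x))\geq w(x)^{-n},\qquad\lim_{s\to\infty}m(B_s^g(x))=1.
$$
\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume that the right side is finite. The bounded function $f=\min\{(d_g(x,\cdot)-s)^+,s\}$ satisfies $|f(y)-f(y')|\leq\int_{[y,y']}w\,ds$. Almost every line parallel to a coordinate axis misses $S$, and $w$ is locally integrable along it. So $f$ is locally absolutely continuous on these lines, $|\partial_if|\leq w$, and $f\in W^{1,1}_{loc}(D\setminus S)$.

Since $f=0$ on $B_s$ and $f=s$ on $D\setminus B_{2s}$, the gradient of $f$ vanishes almost everywhere on these two sets. Hence it is integrable on $D$, and $f\in W^{1,1}(D)$. On one of the two sets we have $|f-f_D|\geq s/2$. Now apply the Sobolev--Poincar\'e inequality
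$\|f-f_D\|_{L^{n/(n-1)}(D)}\leq C\|\nabla f\|_{L^1(D)}$.

(b) Let $x\notin S$ be a Lebesgue point of $w$ with $0<w(x)<\infty$, and put
$$
E(y)=\int_0^1|w(x+t(y-x))-w(x)|dt .
$$
Then $d_g(x,y)\leq|x-y|(w(x)+E(y))$. By Fubini's theorem, the mean value of $E$ on $D_r(x)$ tends to $0$ with $r$. So for each $\tau>w(x)$, the proportion of $D_{s/\tau}(x)$ that lies in $B_s^g(x)$ tends to $1$ as $s\to0$. This gives the first assertion.

We also see that almost every ray from $x$ has an initial segment of finite length. Almost every ray misses $S$, so polar coordinates show that $d_g(x,y)<\infty$ for almost every $y\in D$. This gives the second assertion.
\end{proof}

Next we record a linear estimate. Its main use is for $n=2$ and $j=1$.

\begin{lem}\label{linear}
Let $n$ be even and $u\in L^1(D_\frac34)$. Suppose that $\nu=(-\Delta)^{n/2}u$ is a signed Radon measure on $D_\frac34$, and put $\kappa=\min\{\nu^+(D_\frac34),\nu^-(D_\frac34)\}$. Then
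\begin{equation}\label{mass}
|\nu|(D_\frac58)\leq2\kappa+C\|u-u_{D_{3/4}}\|_{L^1(D_\frac34)} .
\end{equation}
Moreover, for $1\leq j\leq n-1$, almost every $x\in D_\frac12$ and all $r\in\{2^{-3},2^{-4},\dots\}$,
\begin{equation}\label{pointwise}
|\nabla^ju(x)|\leq\frac C{r^{n+j}}\int_{D_r(x)}|u-u_{D_r(x)}|dy+C\int_{D_r(x)}\frac{d|\nu|(y)}{|x-y|^j}.
\end{equation}
\end{lem}

\begin{proof}
Write $P=(-\Delta)^{n/2}$. Fix $\varphi\in C_c^\infty(D_\frac34)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $D_\frac58$. For either choice of sign,
$$
\int\varphi\,d|\nu|=2\int\varphi\,d\nu^\pm\mp\int(u-u_{D_{3/4}})P\varphi\,dx .
$$
This proves \eqref{mass}.

The fundamental solution of $P$ is a multiple of $\log|x|$. Multiplying it by a cutoff, we get a function $G$ compactly supported in $D$ with $PG=\delta_0-\psi$, where $\psi\in C_c^\infty(D)$. Put $G_r=G(\cdot/r)$ and $\psi_r=r^{-n}\psi(\cdot/r)$. Then $PG_r=\delta_0-\psi_r$, so
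$$
u=\psi_r*u+G_r*\nu\qquad\text{on }D_\frac12 .
$$
We differentiate this identity. Since $\int\nabla^j\psi_r=0$ and $|\nabla^jG_r(y)|\leq C|y|^{-j}$, we obtain \eqref{pointwise}.
\end{proof}

Choosing $r$ according to the point is Hedberg's device \cite{Hedberg}. It leads to a local form of a known type of interpolation inequality; see \cite{MS}, and \cite{Strzelecki,Lokharu} for versions with a BMO term.

\begin{cor}\label{interpolation}
If in addition $\|u\|_{BMO(D_{3/4})}\leq L$ with $L>0$, then $|\nu|(D_\frac58)\leq2\kappa+CL$ and
$$
\|\nabla^ju\|_{L^{n/j,\infty}(D_\frac12)}\leq CL^{1-\frac jn}(L+\kappa)^{\frac jn},\qquad1\leq j\leq n-1.
$$
\end{cor}

\begin{proof}
The first claim follows from \eqref{mass}. For $x\in D_\frac12$ let
$$
\mathcal M(x)=\sup_{r\leq1/8}r^{-n}|\nu|(D_r(x)).
$$
By the Hardy--Littlewood theorem, $\|\mathcal M\|_{L^{1,\infty}(D_{1/2})}\leq C|\nu|(D_\frac58)\leq C(L+\kappa)$. Splitting the last integral in \eqref{pointwise} into dyadic annuli gives
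$$
|\nabla^ju(x)|\leq Cr^{-j}\big(L+r^n\mathcal M(x)\big).
$$
Take the largest $r\in\{2^{-3},2^{-4},\dots\}$ with $r^n\mathcal M(x)\leq L$. Then, almost everywhere,
$$
|\nabla^ju|\leq CL+CL^{1-\frac jn}\mathcal M^{\frac jn},
$$
and the second claim follows.
\end{proof}

In Sections 5 and 6 we use the classical Fiala--Hartman area comparison (\cite{Hartman}; see also \cite{LST,CL}). On a complete smooth surface $(\Sigma,g)$,
\begin{equation}\label{comparison}
\frac{\mu(B_r^g(x),g)}{\pi r^2}\leq1+\frac1{2\pi}\int_\Sigma K^-d\mu_g\qquad\text{for all }x\in\Sigma,\ r>0 .
\end{equation}

\section{Oscillation of the conformal factor}

Throughout this section $u$ is admissible on the unit ball $D\subset\R^n$, and
$$
L=\Lambda^{\frac1{n-1}}\geq1 .
$$
Condition \eqref{volume} at a point $x$ now reads
\begin{equation}\label{volume2}
\int_{B_s^g(x)}w^ndm\leq L^{n-1}s^n\qquad\text{for all }s>0 .
\end{equation}

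We first bound $u$ from above. This needs only one center. The argument is a form of the length--area method, familiar from the theory of mean valent functions \cite{Hayman}.

\begin{lem}\label{upper}
Suppose that \eqref{volume2} holds at a point $x_0$, and that $m(B^g_\sigma(x_0))\geq\frac14$ for some $\sigma>0$. Then
$$
m(\{u>\log\sigma+t\})\leq Ce^{-ct/L}\qquad\text{for all }t\geq0.
$$
\end{lem}

\begin{proof}
Subtracting $\log\sigma$ from $u$, we may assume $\sigma=1$. Put $B_s=B_s^g(x_0)$ and $V(s)=1-m(B_s)$. For $s\geq1$ we have $m(B_s)\geq\frac14V(2s)$. So Lemma \ref{balls}(a), H\"older's inequality and \eqref{volume2} give
$$
sV(2s)^{\frac{n-1}n}\leq C\big(L^{n-1}s^n\big)^{\frac1n}\big(V(s)-V(2s)\big)^{\frac{n-1}n}.
$$
That is, $V(2s)\leq CL(V(s)-V(2s))$, whence $V(2s)\leq e^{-c/L}V(s)$. By iteration, $V(s)\leq Cs^{-c/L}$ for $s\geq1$.

Now apply Chebyshev's inequality on $B_s$ with $s=e^{t/2}$:
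$$
m(\{u>t\})\leq V(s)+e^{-nt}L^{n-1}s^n\leq Ce^{-ct/L}+L^{n-1}e^{-nt/2}.
$$
For $t\geq L$ the last term is at most $t^{n-1}e^{-nt/2}\leq Ce^{-t/(2L)}$. For $t\leq L$ the lemma is trivial.
\end{proof}

For the bound from below we use all centers. We cover the set $\{w<\tau\}$ by intrinsic balls that are nearly maximal among those whose Euclidean volume is as large as it would be if $w\equiv\tau$. The isoperimetric inequality forces a definite amount of $\int w$ on each ball, and the volume bound shows that values of $w$ above $CL\tau$ supply at most half of it.

\begin{lem}\label{lower}
Suppose that \eqref{volume2} holds and $m(B_1^g(x))\leq\frac12$ at every $x\in D$. Then
$$
m(\{u<-t\})\leq Ce^{-ct/L}\qquad\text{for all }t\geq0 .
$$
\end{lem}

\begin{proof}
Put $F(\tau)=m(\{w<\tau\})$. We claim that there are constants $C_1\geq2$ and $C_2$, depending only on $n$, such that with $M=C_1L$,
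\begin{equation}\label{key}
F(\tau)\leq\frac{C_2}\tau\int_{\{w<M\tau\}}w\,dm\qquad\text{for }0<\tau\leq\frac12 .
\end{equation}

Fix $\tau$. By Lemma \ref{balls}(b), for almost every $x\in\{w<\tau\}$ the set
$$
\{s>0:\ m(B_s^g(x))\geq(s/\tau)^n\}
$$
is not empty. It is contained in $(0,\tau]$, because $m(D)=1$. Choose an element $s_x$ of it that exceeds half of its supremum. Then
\begin{equation}\label{stop}
2s_x\leq1,\qquad m(B^g_{s_x}(x))\geq\Big(\frac{s_x}\tau\Big)^n,\qquad m(B^g_{10s_x}(x))<\Big(\frac{10s_x}\tau\Big)^n .
\end{equation}
Apply the $5r$-covering lemma \cite[Theorem 1.2]{Heinonen} to the balls $B^g_{2s_x}(x)$. Its proof uses only the symmetry of $d_g$ and the triangle inequality. We get pairwise disjoint balls $E_i=B^g_{2s_i}(x_i)$, with $s_i=s_{x_i}$, such that the balls $B^g_{10s_i}(x_i)$ cover almost all of $\{w<\tau\}$. The family is countable, since $m(E_i)>0$. By \eqref{stop},
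\begin{equation}\label{cover}
F(\tau)\leq10^n\sum_i(s_i/\tau)^n .
\end{equation}

Since $2s_i\leq1$, we have $m(B^g_{s_i}(x_i))\leq\frac12\leq1-m(E_i)$. So Lemma \ref{balls}(a) and \eqref{stop} give, with $c_1=c_1(n)>0$,
$$
\int_{E_i}w\,dm\geq c_1s_i^n\tau^{1-n}.
$$
On the other hand, by \eqref{volume2},
$$
\int_{E_i\cap\{w\geq M\tau\}}w\,dm\leq(M\tau)^{1-n}\int_{E_i}w^ndm\leq2^nC_1^{1-n}s_i^n\tau^{1-n}.
$$
Fix $C_1\geq2$ with $2^nC_1^{1-n}\leq c_1/2$. Subtracting, we find
$$
\Big(\frac{s_i}\tau\Big)^n\leq\frac2{c_1\tau}\int_{E_i\cap\{w<M\tau\}}w\,dm .
$$
As the $E_i$ are disjoint, this and \eqref{cover} prove \eqref{key}.

We now integrate \eqref{key} over a long range of levels. Put $T=2C_2M$ and $Q=Me^T$. Let $0<a\leq Q^{-1}$, so that $ae^T\leq\frac12$. Since $F$ is nondecreasing, Fubini's theorem gives
$$
TF(a)\leq\int_a^{ae^T}F(\tau)\frac{d\tau}\tau
\leq C_2\int_{\{0<w<Qa\}}w\Big(\int_{w/M}^\infty\frac{d\tau}{\tau^2}\Big)dm
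=C_2M\,F(Qa).
$$
Thus $F(a)\leq\frac12F(Qa)$, and so $F(Q^{-k})\leq2^{-k}$ for $k=0,1,2,\dots$. Since $\log Q\leq CL$, the lemma follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main1}]
Restricting $g$ to $U$ and applying a similarity, we may assume $U=\Omega=D$. Let
$$
I=\{s>0:\ m(B_s^g(x))\leq\tfrac12\ \text{ for all }x\in D\}.
$$
By \eqref{volume2}, $m(B_s^g(x))\leq m(\{w<\delta\})+\Lambda(s/\delta)^n$ for every $\delta>0$. As $w>0$ almost everywhere, $I$ contains all small $s$. By Lemma \ref{balls}(b), $I$ is bounded. So there is $s\in I$ with $2s\notin I$, and after adding a constant to $u$ we may assume $s=1$.

Now Lemma \ref{lower} applies, and so does Lemma \ref{upper} with $\sigma=2$. Hence
$$
m(\{|u|>t\})\leq Ce^{-ct/L}\qquad\text{for all }t\geq0.
$$
It follows that $|u_D|\leq CL$ and $\int_De^{c|u|/(2L)}dm\leq C$, which proves the theorem.
\end{proof}

\section{Gradient estimates}

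\begin{proof}[The proof of Theorem \ref{main2}]
The restriction of $g$ to $D_\frac34$ satisfies \eqref{volume} at every point. By Theorem \ref{main1}, $u\in L^1(D_\frac34)$ and $\|u\|_{BMO(D_{3/4})}\leq C\Lambda$. Corollary \ref{interpolation} with $n=2$ and $j=1$ gives $|\K|(D_\frac58)\leq2\kappa+C\Lambda$ and
$$
\|\nabla u\|_{L^{2,\infty}(D_\frac12)}\leq C\sqrt{\Lambda(\Lambda+\kappa)}\leq C\big(\Lambda+\sqrt{\Lambda\kappa}\big).
$$
This is \eqref{gradient}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main4}]
Here we prove the two inequalities. Their optimality is shown in Section \ref{finger}. Set
$$
v(z)=\frac1{2\pi}\int_D\log\frac2{|z-\zeta|}\,K^+(\zeta)d\mu_g(\zeta),\qquad h=u-v .
$$
Then $v\geq0$ on $D$, $\|v\|_{L^1(D)}\leq C$, and $h$ is continuous and subharmonic on $D$. The statement does not change when a constant is added to $u$. So we may assume that the maximum of $h$ on $\overline{D_{1/2}}$ is $0$, attained at a point $z_0$.

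If $\beta>0$, we follow \cite{BM} and apply Jensen's inequality to the probability measure $\lambda=K^+d\mu_g/(2\pi\beta)$:
$$
e^{qv(z)}\leq\int_D\Big(\frac2{|z-\zeta|}\Big)^{q\beta}d\lambda(\zeta),\qquad q=1,2 .
$$
Integrating along a segment for $q=1$ and over $D_\frac12$ for $q=2$, and using $h\leq0$ on $D_\frac12$, we get
\begin{equation}\label{jensen}
\sup_{z\in D_{1/2}}\int_{[0,z]}e^uds\leq\frac C{1-\beta},\qquad\mu(D_\frac12,g)\leq\frac C{1-\beta}.
\end{equation}
These bounds also hold if $\beta=0$, since then $v=0$.

Thus $D_\frac12\subset B_\sigma^g(0)$ with $\sigma=C/(1-\beta)$. Since $m(D_\frac12)=\frac14$, Lemma \ref{upper} yields
$$
\int_Dh^+dx\leq\int_Du^+dx\leq CA .
$$
By the mean value inequality, $h\leq C_3A$ on $D_\frac78$ for an absolute constant $C_3$. The function $H=C_3A-h$ is nonnegative and superharmonic on $D_\frac78$. Let $\phi$ be a M\"obius map of $D$ onto $D_\frac78$ with $\phi(0)=z_0$. As $|z_0|\leq\frac12$, we have $|\phi'|\leq C$, and so
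$$
\int_{D_\frac78}H\,dx\leq C\int_DH\circ\phi\,dx\leq CH(z_0)\leq CA .
$$
Therefore $\|u\|_{L^1(D_{7/8})}\leq CA$.

Now \eqref{mass} gives $\int_{D_{5/8}}|K|d\mu_g\leq4\pi+CA\leq CA$. By \eqref{pointwise} with $r=\frac18$,
$$
|\nabla u(z)|\leq CA+C\int_{D_\frac58}\frac{|K(\zeta)|d\mu_g(\zeta)}{|z-\zeta|}\qquad\text{for a.e. }z\in D_\frac12 .
$$
Convolution with $|z|^{-1}$ maps $L^1$ boundedly to $L^{2,\infty}$, so \eqref{one.a} follows. By the Poincar\'e inequality we then have $\|u\|_{W^{1,p}(D_{1/2})}\leq C(p)A$. Finally, $\log\mu(D_\frac12,g)$ is at most $CA$ by \eqref{jensen}, and at least $\log\frac\pi4+2u_{D_{1/2}}\geq-CA$ by Jensen's inequality. This proves \eqref{one.b}.
\end{proof}

\section{Sharpness of the estimates}

\subsection{Many small bumps}
For $v\in C_c^\infty(\C)$, let $\Theta(v)$ be the supremum of $\mu(B_s^g(z),g)/(\pi s^2)$ over all balls of the metric $g=e^{2v}g_{euc}$ on $\C$. The quantities $\Theta(v)$, $\|\Delta v\|_{L^1}$ and $\|\nabla v\|_{L^{2,\infty}}$ do not change when $v$ is composed with a similarity.

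\begin{lem}\label{bump}
There are absolute constants $C_0,c>0$ such that for every $\Lambda>1$, some $v\in C_c^\infty(D)$ satisfies
$$
\Theta(v)<\Lambda,\qquad\|\Delta v\|_{L^1}\leq C_0\Lambda,\qquad\|\nabla v\|_{L^{2,\infty}}\geq c\Lambda .
$$
\end{lem}

\begin{proof}
By scaling, it suffices to find $v\in C_c^\infty(\C)$. If $\Lambda\geq2$, take $v=\Lambda v_0$, where $v_0$ is a fixed function with $\|\Delta v_0\|_{L^1}=1$. By \eqref{comparison}, $\Theta(v)\leq1+\frac\Lambda{2\pi}<\Lambda$.

For $1<\Lambda<2$ we use a rounded cone that flattens out slowly. Given $\eta>0$, choose $a\in C_c^\infty(\R)$ that is nondecreasing on $(-\infty,0]$, equal to $\frac12$ on $[0,1]$ and nonincreasing on $[1,\infty)$, with $a'\geq-\eta$. Put
$$
v(z)=\int_{\log|z|}^\infty a(t)dt .
$$
Then $v\in C_c^\infty(\C)$ and $\|\Delta v\|_{L^1}=2\pi\int|a'|=2\pi$. Also $|\nabla v|=\frac1{2|z|}$ for $1<|z|<e$, so $\|\nabla v\|_{L^{2,\infty}}\geq c$. It remains to show that $\Theta(v)<\Lambda$ for small $\eta$.

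Let $B=B_s^g(x)$ and $R=\sup_{z\in B}|z|$. Define $\tilde a(t)=\min_{[t,\log R]}a$ for $t\leq\log R$, and $\tilde a(t)=a(\log R)$ for $t\geq\log R$. Put
$$
\tilde v(z)=v(R)+\int_{\log|z|}^{\log R}\tilde a(t)dt,\qquad\tilde g=e^{2\tilde v}g_{euc}.
$$
As a function of $t=\log|z|$, $\tilde v$ is concave, has slope in $[-\frac12,0]$, and is constant near $-\infty$. Mollifying in $t$, we approximate $\tilde v$ uniformly by conformal factors of smooth complete metrics with $K\geq0$. So \eqref{comparison} gives $\mu(B_s^{\tilde g}(x),\tilde g)\leq\pi s^2$.

For $t\leq\log R$ we have $0\leq a(t)-\tilde a(t)\leq\eta(\log R-t)$. Hence
$$
0\leq v(z)-\tilde v(z)\leq\frac\eta2\log^2\frac R{|z|}\qquad\text{for }0<|z|\leq R .
$$
Paths from $x$ of $g$-length less than $s$ stay in $B\subset\overline{D_R}$, so $B\subset B_s^{\tilde g}(x)$. Thus, for any $\theta\in(0,\frac12)$,
$$
\mu(B\setminus D_{\theta R},g)\leq e^{\eta\log^2\theta}\pi s^2 .
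$$
On $\overline{D_R}$ we have $e^{2v(R)}\leq e^{2v(z)}\leq e^{2v(R)}R/|z|$. If $B$ meets $D_{\theta R}$, the first of these inequalities gives $2s\geq e^{v(R)}R/2$, and the second then gives
$$
\mu(D_{\theta R},g)\leq2\pi\theta e^{2v(R)}R^2\leq32\theta\pi s^2 .
$$
Therefore $\Theta(v)\leq e^{\eta\log^2\theta}+32\theta$. This is less than $\Lambda$ if we choose first $\theta$ and then $\eta$ small.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main3}]
Suppose first that $\kappa\leq C_0\Lambda$. Take $u=k\operatorname{Re}z$ with $k=\pi\lfloor\Lambda\rfloor$. Then $g$ is flat, and it is the pullback of $g_{euc}$ by $f=e^{kz}/k$. This map takes each value at most $\lfloor\Lambda\rfloor$ times in $D$, and it sends $B^g_r(z)$ into $D_r(f(z))$. So the area bound holds, while $|\nabla u|=k\geq c(\Lambda+\sqrt{\Lambda\kappa})$.

Now let $\kappa>C_0\Lambda$ and $N=\lfloor\kappa/(C_0\Lambda)\rfloor$. Choose points $z_1,\dots,z_N\in D_\frac14$ with mutual distances at least some $\rho>0$. With $v$ from Lemma \ref{bump}, put
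$$
u(z)=\sum_{i=1}^Nv\Big(\frac{z-z_i}\delta\Big).
$$
For small $\delta$ the disks $D_\delta(z_i)$ are disjoint and lie in $D_\frac12$. Hence $\|\Delta u\|_{L^1}\leq NC_0\Lambda\leq\kappa$ and
$$
\|\nabla u\|_{L^{2,\infty}(D_\frac12)}=\sqrt N\,\|\nabla v\|_{L^{2,\infty}}\geq c\sqrt{\Lambda\kappa}\geq c'\big(\Lambda+\sqrt{\Lambda\kappa}\big).
$$

It suffices to check the area bound for $g=e^{2u}g_{euc}$ on all of $\C$. Let $B=B_s^g(x)$. If $B$ meets at most one of the disks, then on $B$ the metric agrees with that of a single bump, and $B$ lies in the ball of radius $s$ about $x$ for that metric. So $\mu(B,g)\leq\Theta(v)\pi s^2$.

Suppose that $B$ meets two of the disks. The metric is Euclidean outside the disks, and their projections to any line have total length at most $2N\delta$. Hence $|y-y'|\leq d_g(y,y')+2N\delta$ for all $y,y'$. For small $\delta$ it follows that $s\geq\rho/4$, and
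$$
\mu(B,g)\leq\pi(s+2N\delta)^2+N\pi\delta^2e^{2\max v}.
$$
Since $\Lambda>1$, the right side is at most $\Lambda\pi s^2$ for all $s\geq\rho/4$ once $\delta$ is small enough.
\end{proof}

\subsection{A long finger}\label{finger}
We complete the proof of Theorem \ref{main4}. Let $\epsilon>0$ be small, and let $\delta>0$ be small in terms of $\epsilon$. Put
$$
u_k=k\operatorname{Re}z-\frac{1-\epsilon}2\log(\delta^2+|z|^2),\qquad g_k=e^{2u_k}g_{euc}.
$$
These metrics have $K>0$ and $\beta=(1-\epsilon)/(1+\delta^2)$, so $\log\frac1{1-\beta}\leq\log\frac1\epsilon$.

The metric $g_0$ is complete on $\C$. By \eqref{comparison}, it satisfies the area bound with $\Lambda=1$ at every point. We have $\|u_0\|_{L^1(D)}\leq C$ and $\mu(D_\frac12,g_0)\geq c/\epsilon$. So the left side of \eqref{one.b} is at least $c\log\frac1\epsilon$. In particular, the second inequality of Theorem \ref{old} fails for $\epsilon_0=2\pi$.

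Next take $k=\frac12\log\frac1\epsilon$. On $D_{1/k}$ we have $e^{-2}g_0\leq g_k\leq e^2g_0$. The $g_k$-distance from $0$ to $\partial D_{1/k}$ is therefore at least
$$
e^{-1}\int_0^{1/k}(\delta^2+t^2)^{-\frac{1-\epsilon}2}dt\geq\frac{c_2}\epsilon ,
$$
with $c_2>0$ absolute. So for $s\leq c_2/\epsilon$ the ball $B_s^{g_k}(0)$ lies in $D_{1/k}\cap B^{g_0}_{es}(0)$, and its area is at most $e^4\pi s^2$. For $s\geq c_2/\epsilon$ we use
$$
\mu(D,g_k)\leq e^{2k}\frac\pi\epsilon=\frac\pi{\epsilon^2}\leq c_2^{-2}\pi s^2 .
$$
Thus $(D,g_k)$ satisfies the area bound at $0$ with an absolute constant $\Lambda$. But $|\nabla u_k|\geq k$ wherever $\operatorname{Re}z\leq0$. So the left side of \eqref{one.a} is at least $c\log\frac1\epsilon$.

\subsection{A wide cone}
Let $u=(a-1)\log|x|$ on $\R^n$, with $a\geq2$. In terms of $\rho=|x|^a/a$,
$$
g=d\rho^2+a^2\rho^2g_{S^{n-1}},\qquad\mu(\{\rho<s\},g)=a^{n-1}\omega_ns^n .
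$$
If $s\geq\rho(x)/2$, then $B_s^g(x)\subset\{\rho<3s\}$. If $s<\rho(x)/2$, then $B_s^g(x)$ lies in the product of the interval $|\rho-\rho(x)|<s$ and a spherical cap of radius $2s/(a\rho(x))$, so its volume is at most $Cs^n$. Hence \eqref{volume} holds with $\Lambda=Ca^{n-1}$.

On the other hand, $\|u\|_{BMO(D)}\geq ca$, and $e^{q|u|}$ is not integrable near $0$ for $q=n/(a-1)$. So neither the power $\frac1{n-1}$ nor the exponential order of integrability in Theorem \ref{main1} can be improved.

\section{Some applications}

\subsection{Conformal immersions}
An immersion maps each intrinsic ball into the extrinsic ball of the same radius. So Theorems \ref{main1} and \ref{main2} apply under a density condition of the kind used in \cite{LWZ}, with no hypothesis on the second fundamental form.

\begin{cor}
Let $f:D\to\R^N$ be a smooth conformal immersion with induced metric $g=e^{2u}g_{euc}$. Suppose that $\mu(\{|f-y|<r\},g)\leq\Lambda\pi r^2$ for all $y\in\R^N$ and $r>0$. Then $\|u\|_{BMO(D)}\leq C\Lambda$. If moreover $K\leq0$, for instance if $f$ is minimal, then
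$$
\|\nabla u\|_{L^{2,\infty}(D_\frac12)}+\int_{D_\frac12}|K|d\mu_g\leq C\Lambda .
$$
The constant $C$ is absolute.
\end{cor}

\subsection{The Poisson equation on a closed surface}
Li and Sun \cite[Theorem 1.1]{LS} proved the next estimate in $L^p$, $p<2$, with a constant depending on the genus. Their idea is to regard the solution as a conformal factor. Since the bound in \eqref{gradient} is homogeneous of degree one in $(\Lambda,\kappa)$, the same idea now gives the endpoint with an absolute constant.

\begin{cor}
Let $(\Sigma,h)$ be a closed surface, and let $f\in L^1(\Sigma)$ solve $-\Delta_hf=\nu$ for a signed Radon measure $\nu$. Then for every conformal embedding $\varphi:D\to\Sigma$,
$$
\|\nabla(f\circ\varphi)\|_{L^{2,\infty}(D_\frac12)}\leq C|\nu|(\Sigma),
$$
where $C$ is an absolute constant.
\end{cor}

\begin{proof}
Put $b=|\nu|(\Sigma)$. The heat flow approximates $f$ in $L^1$ without increasing $b$, and $L^{2,\infty}$ is the dual of $L^{2,1}$. So we may assume that $f$ is smooth.

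Write $\varphi^*h=e^{2v}g_{euc}$ and $a=\int_\Sigma|K_h|d\mu_h$. For $t>0$ the metric $e^{2tf}h$ has total absolute curvature at most $a+tb$. By \eqref{comparison}, its pullback to $D$ satisfies \eqref{area} with $\Lambda=1+a+tb$. Theorem \ref{main2} gives
$$
\|\nabla v+t\nabla(f\circ\varphi)\|_{L^{2,\infty}(D_\frac12)}\leq C(1+a+tb).
$$
Divide by $t$ and let $t\to\infty$.
\end{proof}

\subsection{Metrics with a one-sided bound on the total $Q$-curvature}
For even $n$, we normalize the $Q$-curvature of $g=e^{2u}g_{euc}$ by $(-\Delta)^{n/2}u=Q_ge^{nu}$. Theorem \ref{main1} on $D_\frac34$, followed by Corollary \ref{interpolation}, extends Theorem \ref{main2} to these dimensions.

\begin{cor}
Let $n$ be even, and let $g=e^{2u}g_{euc}$ be a smooth metric on $D\subset\R^n$ that satisfies \eqref{volume} at every $x\in D_\frac34$. Put
$$
L=\Lambda^{\frac1{n-1}},\qquad\kappa=\min\Big\{\int_{D_\frac34}Q_g^+d\mu_g,\ \int_{D_\frac34}Q_g^-d\mu_g\Big\}.
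$$
Then $\int_{D_{1/2}}|Q_g|d\mu_g\leq2\kappa+C(n)L$, and
$$
\|\nabla^ju\|_{L^{n/j,\infty}(D_\frac12)}\leq C(n)L^{1-\frac jn}(L+\kappa)^{\frac jn},\qquad1\leq j\leq n-1 .
$$
\end{cor}

\end{document}
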